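\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\const}{\mathrm{const}}

\title{Integrability of cosmological scalar fields\\ with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all analytic potentials for which a scalar field in a curved
Friedmann-Robertson-Walker universe has a first integral polynomial in the
momenta, of any degree. The integral is required to exist only locally, and only
on the Friedmann constraint. There are exactly three families, and the same list
holds for rational and algebraic integrals. Flat universes with dust or with
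radiation are classified too, and we find all non-minimal couplings which admit a
non-trivial integrable polynomial potential. These results follow from a theorem
on planar homogeneous potentials with an arbitrary analytic angular part: an
integrable potential of positive integer degree is either a polynomial, or has an
integral of degree at most two.
\end{abstract}

\section{Introduction}

Most models of inflation and of dark energy place a scalar field $\phi$, with a
potential $V(\phi)$, in the Friedmann-Robertson-Walker (FRW) geometry
\[
 \ud s^2=a(\eta)^2\left(-\ud\eta^2+\ud\Sigma_K^2\right),
\]
where $\ud\Sigma_K^2$ is a three-dimensional metric of constant curvature $K$.
Fields coupled non-minimally to gravity, and $f(R)$ theories, take the same form
after a conformal transformation. Fundamental physics does not fix $V$. It is
therefore natural to ask for all potentials for which the system has an additional
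conservation law.

One line of work fixes the potential and allows a wide class of integrals.
Maciejewski, Przybylska, Stachowiak and Szyd{\l}owski \cite{MPSS} applied the
Morales-Ramis theory to two models, a minimally coupled massive field and a
conformally coupled quartic one. On the physical energy level they were left with
infinite series of undecided parameters in both. Butler \cite{Butler} later found
horseshoes in several regimes of these models.

A second line allows any potential but fixes a low degree of the integral. For flat
universes without matter, Fr\'e, Sagnotti and Sorin \cite{FSS} collected many
integrable potentials, and Sokolov and Sorin \cite{SS} derived the conditions for
integrals of degree at most three. Integrable models with curvature or with a fluid
were constructed in \cite{BCT,PTB,FGP}. Such methods cannot tell whether further
models appear at higher degrees.

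Here neither the potential nor the degree is fixed. We prove that for $K\neq0$ the
only integrable potentials are, with $s=\phi/\sqrt6$ and $8\pi G=1$,
\begin{equation}\label{list}
 V=A,\qquad V=A\cosh^4(s-s_0)+B\sinh^4(s-s_0),\qquad V=Ae^{\pm4s}+Be^{\pm2s}.
\end{equation}
These potentials are known. What is new is that there are no others. We obtain
similar lists for flat universes with dust or radiation.

Curvature, dust and radiation lead to planar homogeneous potentials $r^kW(\theta)$
of degree $k=1$, $2$ and $4$, and we treat every positive integer $k$. The closest
earlier classifications concern polynomial potentials \cite{NY,MP05,LMV}, rational
ones \cite{SP,CMP}, or potentials having a Darboux point with prescribed
eigenvalues \cite{Combot1,Combot2}. In our case $W$ is an arbitrary analytic germ.
It need not have a Darboux point, so at the outset no particular solution is
available.

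We therefore begin with the solutions which pass close to $r=0$. They give a
differential equation for $W$, and the singularities of its solutions reduce the
problem to a finite-dimensional family. The obstructions used are residues, in the
spirit of the higher variational equations of \cite{MRS}. For the remaining family
we combine a new multiplicity lemma with Ziglin's monodromy argument \cite{Ziglin}
and with the residue relation between Darboux points introduced in \cite{MP05}.

Section~\ref{sec:setup} describes the models, and Section~\ref{sec:obs} derives the
obstructions. They are applied in Sections~\ref{sec:general} and~\ref{sec:family}.
The theorems are collected in Section~\ref{sec:concl}. The appendices deal with
algebraic integrals, the explicit integrals, and non-minimal coupling.

\section{Physical system's setup}\label{sec:setup}

\subsection{Minimally coupled field}

In conformal time the Hamiltonian and the Friedmann constraint are
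\begin{equation}\label{cosm}
 \cH=-\frac{p_a^2}{12}+\frac{p_\phi^2}{2a^2}-3Ka^2+Ma+a^4V(\phi)=E,
\end{equation}
where $M/a^3$ is the density of dust and $-E/a^4$ that of radiation. A cosmological
constant is included in $V$. We assume only that $V$ is analytic near one point.
Variables and constants are complex unless stated otherwise.

We call a system \emph{integrable on an energy level} if, over some open set of the
configuration space, this level carries a non-constant first integral which is
polynomial in the momenta, with holomorphic coefficients. Appendix~A shows that, for
the systems classified here, rational and algebraic integrals give nothing more.

The even and odd parts of such an integral are integrals separately. They correspond
to Killing tensors of the Jacobi metric, with constants corresponding to powers of
the metric. Hence integrability depends only on the Jacobi metric up to a constant
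factor. For \eqref{cosm} this metric is
\[
 \left(E-Ma+3Ka^2-a^4V\right)\left(6\,\ud a^2-a^2\ud\phi^2\right).
\]
Suppose that exactly one of $K$, $M$, $E$ is non-zero, and put $k=1$, $2$, $4$
respectively. In the variables
\begin{equation}\label{dict}
 r=a^{6/(k+2)},\qquad \theta=\frac{\sqrt6\,\phi}{k+2},
\end{equation}
the metric is proportional to $(1-2r^kW(\theta))(\ud r^2-r^2\ud\theta^2)$, where $W$
is a non-zero constant multiple of $V$. We thus arrive at the system
\begin{equation}\label{H}
 H=\frac12\left(p_r^2-\frac{L^2}{r^2}\right)+\cV=\frac12,\qquad
 \cV=r^kW(\theta),\qquad L=p_\theta .
\end{equation}
By scaling, all its non-zero levels are equivalent, and a constant factor in $W$ is
irrelevant. The substitution $\theta\to i\theta$ gives the Euclidean plane. With
$x=re^{\theta}$, $y=re^{-\theta}$ we have
\[
 H=\tfrac12\dot x\dot y+\cV,\qquad \ddot x=-2\cV_y,\qquad \ddot y=-2\cV_x,\qquad
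 L=\tfrac12(x\dot y-y\dot x).
\]

\subsection{Non-minimally coupled field}

Consider the Lagrangian density
$\frac12(1-\xi\psi^2)\mathcal R-\frac12(\nabla\psi)^2-V_J(\psi)$, without dust.
Multiplying the scale factor by $\sqrt{1-\xi\psi^2}$ and setting
\begin{equation}\label{frame}
 \ud\phi=\frac{\sqrt{1-\xi(1-6\xi)\psi^2}}{1-\xi\psi^2}\,\ud\psi,\qquad
 V=\frac{V_J}{(1-\xi\psi^2)^2},
\end{equation}
we obtain \eqref{cosm} with $M=0$. This is a point transformation, so it preserves
integrability. The potential $V$ is in general multivalued and not elementary, which
is one reason to work with germs.

\section{Obstructions to integrability}\label{sec:obs}

From now on $k$ is any positive integer, and $N=k+1$. The function $W$ is
holomorphic on a simply connected, possibly many-sheeted, domain $D$. Until the end
of Section~\ref{sec:family} we assume that \eqref{H} is integrable and, unless stated
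otherwise, that $\cV$ is \emph{not a polynomial} in $x,y$.

\subsection{The form of the first integral}\label{sec:form}

We use two standard facts. First, the polynomial integrals of free motion are
polynomials in $\dot x,\dot y,L$. Second, the equation for Killing tensors of a given
rank is of finite type \cite{GL}: a finite jet $J$ of the tensor satisfies a linear
system $\ud J=\mathcal AJ$, where $\mathcal A$ is polynomial in the Christoffel
symbols and their derivatives.

Consequently the integrals of degree at most $n$ form a finite-dimensional space, and
they continue analytically wherever the Jacobi metric is regular. The existence of a
non-constant one also passes to locally uniform limits of $W$. To see this, take its
jet at a fixed regular point to be a unit vector orthogonal to the jet of the trivial
tensor, and choose a convergent subsequence.

Put $\pi_j=\dot x^j$ for $j\geq0$ and $\pi_j=\dot y^{-j}$ for $j<0$. Since
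$\dot x\dot y=1-2\cV$, a polynomial in the momenta is written on our level uniquely as
$\sum A_j(r,\theta)\pi_j$. We also introduce the coordinates
\begin{equation}\label{coord}
 \dot x=\rho e^u,\quad \dot y=\rho e^{-u},\quad
 x=e^u(\tau+L/\rho),\quad y=e^{-u}(\tau-L/\rho),
\end{equation}
in which the Liouville form is $\rho\,\ud\tau+L\,\ud u$.

\begin{lemma}\label{lem:form}
There is a first integral
\begin{equation}\label{normal}
 F=\sum_{|j|\le n}A_j\pi_j,\qquad A_j\in r^m\,\mathcal O(D)[r^k],
\end{equation}
with all $j$ of one parity and an integer $m\geq0$, whose part of order $r^m$ equals,
for $\rho=1$, a non-constant function $L^mP(u)$. Here $P$ is a Laurent polynomial in
$e^u$ with exponents of one parity.
\end{lemma}

\begin{proof}
We work over the simply connected base $\C\times D$, with coordinates
$(\log r,\theta)$. Integrals continue along all paths avoiding the curve $2\cV=1$.
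Over this curve the level consists of the surfaces $\dot x=0$ and $\dot y=0$. The
functions $\cV_x,\cV_y$ are homogeneous and not identically zero, so over a generic
point of the curve both surfaces are transversal to the flow. In a flow box an
integral does not depend on time, hence it is single-valued and holomorphic there.
Thus there is no monodromy around the curve. The coefficients $A_j$ are Cauchy
integrals over $|\dot x|=1$ or $|\dot y|=1$, so they are holomorphic at its generic
points, and then on all of $\C\times D$.

The symmetry $T\colon\log r\mapsto\log r+2\pi i/k$, with $\theta,\dot x,\dot y$ fixed,
acts on the integrals of degree at most $n$ and commutes with time reversal. Let $F$
be a common eigenvector modulo constants. The Christoffel symbols are rational in
$r^k$, and are finite at $r=0$ and, where $W\neq0$, at $r=\infty$. Both points are
therefore regular singular for the jet system. After adjusting $F$ by a constant, the
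coefficients of $F-C\log r$ are $r^m$ times polynomials in $r^k$, with some
$m,C\in\C$, and $C=0$ unless $m\in k\Z$.

The leading part of $F$ as $r\to0$ is an integral of free motion, hence a polynomial
in $\dot x,\dot y,L$. So $C=0$, $m$ is a non-negative integer, and the leading part is
$L^mP(u)$. If it is constant, we subtract it.
\end{proof}

Multiplying the terms of \eqref{normal} by powers of $2H$, we can make $F$ homogeneous
for the weights $2,k,k$ of $r,\dot x,\dot y$. By scaling, it is then an integral on
all levels. The proof also applies to a polynomial $\cV$ which depends on both $x$ and
$y$. There its first paragraph works over the $(x,y)$ plane, so the $A_j$ are entire,
and hence polynomial. For polynomial potentials our notion is thus the usual
polynomial integrability.

\subsection{Two residue conditions}

Define polynomials $g_j(c)$ by
$(1+s)^{(k+c)/2}(1-s)^{(k-c)/2}=\sum g_j(c)s^j$. The leading term of $g_j$ is
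$c^j/j!$, and
\begin{equation}\label{rec}
 (j+1)g_{j+1}=c\,g_j+(j-N)g_{j-1},\qquad
 g_N(c)=\frac1{N!}\prod_{i=0}^{k}(c-k+2i).
\end{equation}
The second formula holds because at these roots the generating function is a
polynomial of degree $k$. By the recurrence, $g_N$ divides $g_j$ for all $j\ge N$.
For small $L/\tau$,
\[
 v:=\cV\left(e^u(\tau+L),e^{-u}(\tau-L)\right)=\sum_{j\ge0}\tau^{k-j}v_j,\qquad
 v_j=L^j\,g_j(\partial_u)W(u).
\]
The coefficient of $\tau^{-1}$ is
\[
 h:=v_N=L^NU(u),\qquad U:=g_N(\partial)W .
\]
By \eqref{rec}, $U=0$ exactly when $\cV$ is a polynomial. So in our case $U\ne0$.

On the level \eqref{H} we take $\tau$ as time. The Hamiltonian for $(u,L)$ is then
\[
 1-\rho=v+\left(\tfrac12v^2+Lv\,\partial_Lv\right)+\cdots,
\]
with the bracket $\{A,B\}=A_uB_L-A_LB_u$. Expand $F=G_0+G_1+G_2+\cdots$, where $G_i$
is homogeneous of degree $m+ik$ in $(\tau,L)$ and $G_0=L^mP(u)$. Each $G_i$ is a
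Laurent series in $\tau^{-1}$. Let $\widehat G(u,L)$ be the coefficient of $\tau^0$ in
$G_1$, and put
\begin{equation}\label{Ldef}
 \cL=\frac1h\sum_{j=0}^{k}\left(2N\,v_jv_{2N-1-j}-\frac{\{v_j,v_{2N-j}\}}{N-j}\right).
\end{equation}

\begin{lemma}\label{lem:res}
We have $m>0$ and, with $\mu=m/N$ and a constant $C$,
\begin{equation}\label{first}
 P=\const\cdot U^{\mu},
\end{equation}
\begin{equation}\label{second}
 \cL-\frac{\widehat G}{\mu G_0}=C\,h^{k/N}.
\end{equation}
\end{lemma}

\begin{proof}
Conservation of $F$ gives
\begin{equation}\label{hier}
 \partial_\tau G_1=-\{G_0,v\},\qquad
 \partial_\tau G_2=-\{G_1,v\}-\{G_0,\tfrac12v^2+Lv\,\partial_Lv\}.
\end{equation}
A derivative has no term in $\tau^{-1}$. The first equation therefore gives
$\{G_0,h\}=0$, that is, $NP'U=mPU'$. As $G_0$ is not constant, $m>0$ and
\eqref{first} follows. Moreover,
\[
 G_1=\widehat G-\sum_{j\ne N}\frac{\tau^{N-j}}{N-j}\{G_0,v_j\}.
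\]
The coefficient of $\tau^{-1}$ in the second equation now reads
\[
 \{\widehat G,h\}-\sum_{\substack{0\le j\le 2N\\ j\neq N}}
 \frac{\{\{G_0,v_j\},v_{2N-j}\}}{N-j}
 +\Big\{G_0,\,2N\sum_{j=0}^k v_jv_{2N-1-j}\Big\}=0 .
\]
Pairing $j$ with $2N-j$ and using the Jacobi identity, we get
$\{\widehat G,h\}+\{G_0,h\cL\}=0$. Since $G_0=\const\cdot h^\mu$, the left side of
\eqref{second} commutes with $h$. It is homogeneous of degree $k$ in $L$, so it is a
multiple of $h^{k/N}$.
\end{proof}

Since $m>0$, the integrals of Lemma~\ref{lem:form} with given $n$, given parity and
given $m$ modulo $k$ form, together with zero, a finite-dimensional vector space. When
a further symmetry acts on this space, we may take $F$ to be its eigenvector.

\subsection{Solutions issuing from the origin}

With $q=L/r$ and $p_r=(1+q^2-2r^kW)^{1/2}$, the equations of motion near $r=q=0$ are
\[
 r\frac{\ud\theta}{\ud r}=-\frac{q}{p_r},\qquad
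 r\frac{\ud q}{\ud r}=-q-\frac{r^kW'(\theta)}{p_r}.
\]
This is a Briot-Bouquet system with exponents $0$ and $-1$, neither of which is a
positive integer. It thus has a unique solution holomorphic at $r=0$ with
$\theta(0)=\theta_0$ and $q(0)=0$, and this solution is holomorphic in $\theta_0$.
These solutions fill a smooth invariant surface $\Sigma=\{q=Q(r,\theta)\}$, with
$Q=O(r)$.

\begin{lemma}\label{lem:mult}
Let $\zeta=q-Q$. Then $F=\zeta^m\widetilde F$ with $\widetilde F$ holomorphic, and on
$\Sigma$ the function $\widetilde F$ equals $r^mP(\theta_0)$ times a holomorphic
function without zeros.
\end{lemma}

\begin{proof}
Write $F=\zeta^lA(r,\theta)+O(\zeta^{l+1})$ with $A\not\equiv0$. The function
$r^{-m}F$ is holomorphic, and at $r=0$ it equals $q^mP(\theta+O(q))$. Hence $l\le m$,
and $r^m$ divides $A$. On the other hand
$r\,\ud\zeta/\ud r=\zeta(-1+O(r)+O(\zeta))$, so along the solutions in $\Sigma$ we
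have $r\,\ud A/\ud r=l(1+O(r))A$. Thus $A$ is $r^lA_0(\theta_0)$ times a function
without zeros which equals $1$ at $r=0$. It follows that $l=m$ and $A_0=P$.
\end{proof}

The flow carries this description of $F$ along the solutions, away from $r=0$.

\subsection{Exponential potentials}

Let $W=e^{c\theta}$, so that $\cV=x^\alpha y^\beta$ with $\alpha+\beta=k$ and
$\alpha-\beta=c$. The level has the symmetry
$(r,\theta,\dot x,\dot y)\mapsto(e^{-cs/k}r,\theta+s,e^s\dot x,e^{-s}\dot y)$. Its
eigenvectors of the form \eqref{normal} are
\begin{equation}\label{eigen}
 F=r^me^{b\theta}\sum_{j}\sum_{l\ge0}C_{jl}\,\cV^l\,e^{-j\theta}\pi_j ,
\end{equation}
and have weight $b-mc/k$.

\begin{lemma}\label{lem:exp}
The potential $W=e^{c\theta}$ is not integrable if
\begin{enumerate}
\item $c$ is real and $|c|>N$, or
\item $c$ is an integer, $c\equiv N \pmod 2$ and $0<|c|<N$.
\end{enumerate}
If $c=0$ and $k\ne2$, every non-zero integral \eqref{eigen} has $b=0$, whether or not
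$\cV$ is a polynomial.
\end{lemma}

\begin{proof}
In cases 1 and 2 we may take $F$ of the form \eqref{eigen}, and
Lemma~\ref{lem:res} gives $m>0$ and $b=mc/N$.

In case 1 we may assume $c>N$. Let $j$ be the least index with $A_j\neq0$. Then
$j\le0$, since otherwise $F$ would vanish on the surface $\dot x=0$, which is
transversal to the flow. The coefficient of $\pi_{j-1}$ in $\dot F$ is
$\partial_yA_j$, so $A_j$ depends on $x$ alone. This requires $m+lk=b-j+lc$ for some
$l\ge0$, which is impossible because $b>m$ and $c>k$.

In the other two cases $\alpha,\beta>0$, and we expand at $\cV=\infty$. Put
$X=x^{\alpha+1}$ and $Y=y^{\beta+1}$. The Jacobi metric is proportional to
$(1-z)\,\ud X\ud Y$, where
\[
 z=\frac1{2\cV}=\frac12X^{\tilde\alpha}Y^{\tilde\beta},\qquad
 \tilde\alpha=-\frac{\alpha}{\alpha+1},\qquad\tilde\beta=-\frac{\beta}{\beta+1}.
\]
So the orbits are those of the system $\frac12\dot X\dot Y+\frac12z=\frac12$. Let
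$\tilde k=\tilde\alpha+\tilde\beta$, $\tilde c=\tilde\alpha-\tilde\beta$, and
\[
 \ell=\tfrac12(X\dot Y-Y\dot X),\quad \sigma=\frac{X\dot Y}{2\ell},\quad
 e^{2\tilde u}=\frac{\dot X}{\dot Y},\quad
 e_\pm=\frac{\tilde\alpha}{\sigma}\pm\frac{\tilde\beta}{\sigma-1}.
\]
With a prime denoting $2\ell\,\ud/\ud t$, the equations of motion give
\[
 \sigma'=1-z(1+\tilde\alpha-\tilde c\sigma),\quad z'=z(1-z)e_+,\quad
 (\log\ell)'=-\tilde cz,\quad \tilde u'=\tfrac12ze_- .
\]
By \eqref{eigen}, $F^2$ is a monomial in $X,Y$ times a rational function of
$\sigma,z$. The leading term of $F$ as $z\to0$ is an integral of free motion,
homogeneous in both $X$ and $Y$. It is therefore a multiple of
$\ell^{\tilde m}e^{\tilde b\tilde u}$, and up to a constant
\[
 \log F=\tilde m\log\ell+\tilde b\tilde u+z\chi_1(\sigma)+z^2\chi_2(\sigma)+\cdots
\]
with rational $\chi_i$. The orders $z$ and $z^2$ give
\[
 \partial_\sigma\chi_1+e_+\chi_1=\tilde m\tilde c-\tfrac12\tilde b\,e_-,\qquad
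 \partial_\sigma\chi_2+2e_+\chi_2
 =(1+\tilde\alpha-\tilde c\sigma)\partial_\sigma\chi_1+e_+\chi_1 .
\]
Since $\tilde\alpha,\tilde\beta\in(-1,0)$, a pole of $\chi_1$ or $\chi_2$ cannot
cancel, and $\chi_1$ has degree at most one. The residues at $\sigma=0,1$ and the
value at infinity yield
\[
 \chi_1=\tilde b\left(\sigma-\tfrac12\right),\qquad (1+\tilde k)\tilde b=\tilde m\tilde c .
\]
If $c=0$ and $k\ne2$, then $\tilde c=0$ and $\tilde k\neq-1$. So $\tilde b=0$, which
means $b=0$.

In case 2, $\alpha$ and $\beta$ are distinct halves of odd integers. Hence
$\tilde c\ne0$ and $\tilde\alpha,\tilde\beta\ne-\frac12$. Also $\tilde k\ne-\frac32$,
since equality would mean $(\alpha-1)(\beta-1)=4$. This forces $\deg\chi_2\le2$, and
the residues give $\chi_2=\frac12\chi_1+\kappa\,\sigma(\sigma-1)$. The second equation
becomes
\[
 (1+2\tilde\alpha)(\kappa+\tfrac12\tilde b)(\sigma-1)
 +(1+2\tilde\beta)(\kappa-\tfrac12\tilde b)\,\sigma=0 .
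\]
Thus $\tilde b=0$, and then $\tilde m=0$. So $F$ depends on $\sigma,z$ only and has
weight zero. But its weight is $mc(1/N-1/k)\neq0$.
\end{proof}

\section{Analysis of a general potential}\label{sec:general}

By \eqref{first}, $W$ solves the linear equation
$g_N(\partial)W=\const\cdot P^{N/m}$. Hence $W$ and $F$ continue along all paths in
the $\theta$ plane which avoid the zeros of $P$. We show that \eqref{second} forbids
any branching.

\subsection{Variation of the second condition}

We use two continuations:
\begin{itemize}
\item[(I)] around a zero $\theta_*$ of $P$;
\item[(II)] from $\theta$ to $\theta+2\pi i$, when $U$ is a finite sum of exponentials
$e^{c\theta}$ with real $c\le N$.
\end{itemize}
Let $X^\flat$ denote the continuation of $X$ minus $X$. Both continuations preserve
$G_0$ and multiply $U$ by a constant. The $v_j$ with $j\ge N$ are linear differential
expressions in $U$. So $\cL^\flat$ is obtained from \eqref{Ldef} by replacing $v_j$
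with $v_j^\flat$ for $j\le k$ only, and
\begin{equation}\label{var}
 \cL^\flat-\frac{\widehat G^\flat}{\mu G_0}=C'h^{k/N}.
\end{equation}
Here $C'=0$ if $U$ is constant.

We next compute $\widehat G^\flat$. By \eqref{normal} and \eqref{coord}, $G_1$ is a
Laurent polynomial in $e^u$ with coefficients in $r^{m+k}\mathcal O(D)$, evaluated at
\[
 r=\tau\sqrt{1-L^2/\tau^2},\qquad \theta=u+\operatorname{artanh}(L/\tau).
\]
Continuing $\widehat G$ in $u$ is therefore the same as continuing these coefficients
in $\theta$ and then taking the term in $\tau^0$. The latter continuation can be done
at fixed $(u,L)$, by moving $\tau$ around a point $\tau_*$. In case (I) we go once
around $\tau_*=-L\coth(u-\theta_*)$. In case (II) we go twice clockwise around
$\tau_*=L$. In both cases $v$ is integrable at $\tau_*$, so \eqref{hier} gives
$G_1^\flat=-\{G_0,\int_{\tau_*}^\tau v^\flat\ud\tau\}$. Write
\[
 \int_{\tau_*}^\tau v^\flat\,\ud\tau=\sum_{j\neq N}\frac{\tau^{N-j}}{N-j}v_j^\flat
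 +v_N^\flat\log\frac{\tau}{\tau_*}+h\,R(u).
\]
Since $v_N^\flat$ is a constant multiple of $h$, we obtain
\begin{equation}\label{Gvar}
 \frac{\widehat G^\flat}{\mu G_0}=v_N^\flat\,\{\log h,\log\tau_*\}+NL^kUR'.
\end{equation}

\subsection{Finite singular points}

Suppose that $U$ vanishes at $\theta_*$ to an order $\nu>0$ which is not an integer.
Put $\gamma=\nu+N$ and $\delta=u-\theta_*$. Up to a non-zero constant, which we divide
out of \eqref{var}, $W^\flat(u)=\delta^\gamma(1+O(\delta))$. Then
\[
 v_j^\flat=b_jL^j\delta^{\gamma-j}(1+O(\delta)),\qquad b_j=\binom{\gamma}{j}.
\]
For $j\geq N$ the $v_j$ are proportional to the $v_j^\flat$, with a common factor. The
products in \eqref{Ldef} contribute $O(\delta^{\nu+1})$. The bracket
$\{v_j^\flat,v_{2N-j}^\flat\}$ has leading term
$2\gamma(N-j)b_jb_{2N-j}L^{2N-1}\delta^{2\nu-1}$. Vandermonde's identity gives
\[
 \cL^\flat=-\frac{\gamma}{b_N}\left[\binom{2\gamma}{2N}-b_N^2\right]L^k\delta^{\nu-1}
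 +O(\delta^\nu).
\]
After the substitution $\tau=\tau_*/s$, the function $v^\flat$ is
$\tau^k\delta^\gamma(1-s)^\gamma$ times a function holomorphic for small $\delta$ and
$|s|<2$. It follows that $R$ is holomorphic at $\delta=0$. Also
$\{\log h,\log\tau_*\}=\gamma/(L\delta)+O(1)$. So \eqref{Gvar} equals
$\gamma b_NL^k\delta^{\nu-1}+O(\delta^\nu)$, and the left side of \eqref{var} is
\[
 -\frac{\gamma}{b_N}\binom{2\gamma}{2N}L^k\delta^{\nu-1}\,(1+O(\delta)).
\]
The coefficient is not zero, because $\gamma>N$. Comparison with the right side gives
$\nu-1=\nu k/N$. This means $\nu=N$, a contradiction.

Thus all zeros of $U$ have integer order. By \eqref{first}, $U$ is a finite sum of
exponentials $e^{c\theta}$ whose exponents are rational and differ by even integers.
Let $c_+$ and $c_-$ be the largest and the smallest of them.

\subsection{Behaviour at infinity}

If $c_+>N$, then $e^{-c_+s}W(\theta+s)$ tends to a non-zero multiple of
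$e^{c_+\theta}$ as $s\to+\infty$. The limit would be integrable, contrary to
Lemma~\ref{lem:exp}. Hence $c_+\le N$, and similarly $c_-\geq-N$.

Suppose that $c=c_+$ is not an integer congruent to $N$ modulo $2$. Then either no
exponent of $U$ is an integer, or all of them are simple roots of $g_N$. In the latter
case each term of $U$ produces a term $\theta e^{c'\theta}$ in $W$. In both cases the
function $W^\flat$ given by continuation (II) is a sum of the same exponentials as
$U$. We normalise it to $W^\flat=e^{c\theta}(1+O(e^{-2\theta}))$.

As $u\to+\infty$ we have $R'=O(e^{-2u})$ and $\{\log h,\log\tau_*\}\to c/L$. By
\eqref{Ldef} and \eqref{Gvar}, the left side of \eqref{var} is
$L^ke^{cu}(\Omega(c)+O(e^{-2u}))$, where $\Omega$ is the polynomial
\[
 \Omega=\sum_{j=0}^kg_j\,\frac{2Ng_{2N-1-j}-2c\,g_{2N-j}}{g_N}-c\,g_N
 =\frac{N\hat g_{2N-1}-c\,\hat g_{2N}}{g_N},\qquad \hat g_j=\sum_ig_ig_{j-i}.
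\]
The $\hat g_j$ are the $g_j$ with $(k,c)$ replaced by $(2k,2c)$. So \eqref{rec} shows
that $N\hat g_{2N}=c\,\hat g_{2N-1}$, and that $\hat g_{2N-1}$ is a non-zero multiple of
$\prod_{i=-k}^k(c-i)$. Therefore
\[
 \Omega(c)=\const\cdot\prod_{i=0}^N(c-N+2i)
\]
with a non-zero constant. By our assumption $\Omega(c_+)\ne0$, and \eqref{var} requires
$c_+=c_+k/N$, that is, $c_+=0$. The reflection $\theta\to-\theta$ gives $c_-=0$ in the
same way. But then $U$ is constant and $C'=0$, which contradicts \eqref{var}. We have
proved the following.

\begin{lemma}\label{lem:laurent}
The function $W$ is a Laurent polynomial in $w=e^\theta$,
\[
 W=\sum_{j=d_-}^{d_+}W_jw^j,\qquad -N\le d_-\le d_+\le N,\qquad W_{d_\pm}\neq0 .
\]
The function $U$ contains exactly those exponents of $W$ which are congruent to $N$
modulo $2$.
\end{lemma}

\section{Analysis of the remaining family}\label{sec:family}

If $d_-=d_+$, Lemma~\ref{lem:exp} leaves only the exponents $0$ and $\pm N$. We now
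assume $d_-<d_+$.

\subsection{Darboux points}\label{sec:darboux}

A Darboux point is a value $\theta_*$, taken modulo $2\pi i$, with $W'(\theta_*)=0$ and
$W(\theta_*)\ne0$. We put $\omega=-W''(\theta_*)/W(\theta_*)$. The radial solution
$\theta=\theta_*$, $L=0$ lies in $\Sigma$. With $z=2W(\theta_*)r^k$ it satisfies
$p_r^2=1-z$. Linearising $\frac{\ud}{\ud t}(r^2\dot\theta)=r^kW'$, we get the normal
variational equation
\begin{equation}\label{nve}
 z(1-z)\vartheta''+\left[1+\frac1k-\left(\frac32+\frac1k\right)z\right]\vartheta'
 +\frac{\omega}{2k^2}\vartheta=0 .
\end{equation}
It is hypergeometric, and its exponents at infinity satisfy
$\lambda_1+\lambda_2=\frac12+\frac1k$ and $\lambda_1\lambda_2=-\omega/(2k^2)$. The
tangent plane of $\Sigma$ corresponds to the solution
$\vartheta_0={}_2F_1(\lambda_1,\lambda_2;1+\frac1k;z)$. The monodromies around $z=0$ and
$z=1$ are induced by $T$ and by time reversal.

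As $z$ runs from $0$ to $1$, the radial solution reaches the section $p_r=0$
transversally. We use $(\theta,L)$ as coordinates on this section. The surface
$\Sigma$ meets it in a smooth curve $\cC$, parametrised by $\theta_0$, on which
\begin{equation}\label{kick}
 L=-\int r^kW'(\theta)\,\ud t .
\end{equation}
The integral runs from the origin to the section. Along the radial solution
$\int r^k\ud t\ne0$, as it is a non-zero multiple of
$\int_0^1z^{1/k}(1-z)^{-1/2}\ud z$.

Time reversal acts on the section by $L\to-L$, and preserves $F$ up to sign. By
Lemma~\ref{lem:mult}, $F$ vanishes to order $m$ both on $\cC$ and on its mirror image
$\overline\cC$. We call $\theta_*$ \emph{ordinary} if $\overline\cC=\cC$, and
\emph{exceptional} otherwise.

\begin{lemma}\label{lem:darboux}
At an ordinary point $\omega$ is real and $\omega\ge kN$. If $\theta_*$ is
exceptional, then $U=\const\cdot\sinh^N(\theta-\theta_*)$, and either $\omega=-N/2$ or
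$\omega>0$.
\end{lemma}

\begin{proof}
At an ordinary point $\vartheta_0$ is an eigenvector of the monodromy around $z=1$. By
Gauss's connection formula, one of $\lambda_1$, $\lambda_2$, $\lambda_1+\frac12$,
$\lambda_2+\frac12$ is a non-positive integer. So one exponent is $-l/2$ with an integer
$l\geq0$, and
\[
 \omega=\tfrac12kl(kl+k+2).
\]
If $l=0$, then $\vartheta_0=1$, so $\theta-\theta_*=(\theta_0-\theta_*)(1+o(1))$ along
the nearby solutions in $\Sigma$. By \eqref{kick}, $\cC$ is then the graph of a
function of $\theta$ which vanishes at $\theta_*$ to the same finite order as $W'$.
Such a graph is not symmetric under $L\to-L$. Hence $l\ge1$ and $\omega\geq kN$.

At an exceptional point, $F$ is divisible by the $m$-th powers of the equations of both
curves. By Lemma~\ref{lem:mult}, $P$ vanishes at $\theta_*$ to order at least $m$. By
\eqref{first}, $U$ vanishes to order at least $N$. But $w^NU$ is a polynomial of degree
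at most $N$ in $w^2$, so $U=\const\cdot\sinh^N(\theta-\theta_*)$. For $k=1$ we have
$2U=W''-W$, which gives $\omega=-1=-N/2$.

Let $k\ge2$. The order of $P$ is exactly $m$, so the two curves are transversal and the
remaining factor of $F$ does not vanish. The lowest-order part of $F$ along the radial
solution is thus an integral of \eqref{nve} which vanishes on exactly two lines of
solutions. Since $F$ is an eigenvector of $T$ and of time reversal, the monodromy
preserves this pair. The monodromy around $z=1$ exchanges the lines. That around $z=0$
fixes $\vartheta_0$, and so preserves each line. Their product has trace zero, whence
$\lambda_1-\lambda_2=\pm(l+\frac12)$ with an integer $l\geq0$. This gives
\[
 \omega=\tfrac12k^2l(l+1)-\tfrac12N,
\]
which is positive for $l\ge1$.
\end{proof}

\subsection{The case $d_-d_+=0$}

We show that this case does not occur. By symmetry we may take
$W=W_0+W_dw^d+\cdots$, with $d\geq1$ and $W_0W_d\ne0$.

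Choose $F$ to be an eigenvector of $\theta\to\theta+2\pi i$. For generic $r$ the
Christoffel symbols in the coordinates $(\log r,\theta)$ are holomorphic at $w=0$, so
$w=0$ is a regular singular point of the jet system. Hence $F=w^bF_*$, where $F_*$ is a
polynomial in $r,p_r,q$ with coefficients holomorphic at $w=0$, and does not vanish
identically there. The leading term $F^{(0)}=w^bF_*|_{w=0}$ is an integral of the form
\eqref{eigen} for the potential $W_0r^k$. We claim that $b\ge0$. For $k\ne2$ this
follows from Lemma~\ref{lem:exp}.

For $k=2$, scale $W_0$ to $-\frac12$, and extend $F$ to all levels as in
Section~\ref{sec:form}. The solutions of $H_0=\frac12(\dot x\dot y-xy)$ are
$x=x_+e^t+x_-e^{-t}$ and $y=y_+e^t+y_-e^{-t}$. Its integrals are
\[
 H_0=-x_+y_--x_-y_+,\qquad L=x_-y_+-x_+y_-,\qquad \chi=\tfrac12\log(x_+/y_+),
\]
and $\chi$ is conjugate to $L$. Thus $F^{(0)}=e^{b\chi}g(L,H_0)$. Evaluation at
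$x_+=y_+=1$ and large $t$ shows that $g$ is entire. The order $w^{b+d}$ of $\{F,H\}=0$
reads
\[
 \{F^{(d)},H_0\}+W_d\{F^{(0)},r^2w^d\}=0,
\]
where $F^{(d)}$ is the corresponding term of $F$. For large $\operatorname{Re}t$ the
variables $r,\theta,p_r$ have period $2\pi i$ in $t$. Averaging over this period
removes the first bracket, and replaces $r^2w^d$ with $e^{d\chi}(\frac d2L-H_0)$. On
$H_0=\frac12$ we get $(Ld-1)\,\partial_Lg=bg$. Since $g$ is entire, $b/d$ is a
non-negative integer, and the claim is proved.

The equations of motion are holomorphic at $w=0$. So the constructions of $\Sigma$ and
$\cC$, and the non-vanishing factor in Lemma~\ref{lem:mult}, extend to the radial
solution $w=L=0$. By \eqref{kick}, $\cC$ is a graph $L=\varphi(w)$, where $\varphi$ has
order exactly $d$ at $w=0$. On the section, $F_*$ is divisible by
$(L-\varphi)^m(L+\varphi)^m$. Lemma~\ref{lem:mult} now gives $P=O(w^{b+md})$, and
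\eqref{first} gives $U=O(w^{Nd})$ as $w\to0$.

The exponents of $U$ do not exceed $N$, so $d=1$ and $U=\const\cdot w^N$. But then $W$
contains both exponents $0$ and $1$. One of them is congruent to $N$ modulo $2$ and
appears in $U$. As $N\ge2$, this is a contradiction.

\subsection{The case $d_-d_+\neq0$}

By Lemma~\ref{lem:darboux}, all Darboux points are simple zeros of $W'$. The form
$(W/W')\,\ud\theta$ on the $w$ sphere has residue $-1/\omega$ at each of them, $1/d_-$
at $w=0$ and $-1/d_+$ at $w=\infty$. It has no other poles. Hence
\begin{equation}\label{sum}
 \sum\frac1\omega=\frac{d_+-d_-}{d_+d_-},
\end{equation}
where the sum has at most $d_+-d_-$ terms.

Suppose first that no point is exceptional. The left side of \eqref{sum} lies between
$0$ and $(d_+-d_-)/(kN)$, so $d_+d_-\geq kN$. This leaves only $(d_-,d_+)=(k,N)$ and
$(-N,-k)$, that is,
\[
 W=Ae^{\pm N\theta}+Be^{\pm k\theta}.
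\]

Suppose now that there is an exceptional point, and shift it to $\theta=0$. Then
$U=\const\cdot\sinh^N\theta$, so $d_\pm=\pm N$ and only $0$ and $i\pi$ can be
exceptional. The sum \eqref{sum} equals $-2/N$. Each term is either $-2/N$ or positive,
so there are one or two negative terms.

If there is one, there is no other Darboux point. Both $W$ and $W'$ have $2N$ zeros in
$w\neq0$, counted with multiplicity. So the number of Darboux points equals the number
of distinct zeros of $W$. Hence $W=B\sinh^{2N}\frac12(\theta-\theta_0)$ for some
$\theta_0$.

If there are two, the remaining points are ordinary and contribute $2/N$. There are at
most $2k$ of them, and each contributes at most $1/(kN)$. So there are exactly $2k$, all
with $\omega=kN$, and every zero of $W'$ is a simple Darboux point. The function
$(W''+kNW)/W'$ is rational in $w$. Its only poles are at $\theta=0$ and $i\pi$, with
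residue $2k+1$, and it tends to $\pm(2k+1)$ as $\theta\to\pm\infty$. Therefore
\[
 W''-(2k+1)\coth\theta\;W'+kNW=0 .
\]
The general solution is $W=A\cosh^{2N}\frac\theta2+B\sinh^{2N}\frac\theta2$. This
completes the analysis.

\section{Conclusions}\label{sec:concl}

We now collect the results. Sections~\ref{sec:obs}--\ref{sec:family} prove the necessity
in the first theorem, and Appendix~B proves the sufficiency.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and $W$ a holomorphic germ, such that $r^kW(\theta)$ is not
a polynomial in the Cartesian coordinates. The Hamiltonian \eqref{H} is integrable on a
non-zero energy level if and only if $W$ has one of the forms
\begin{enumerate}
\item $W=A$,
\item $W=A\cosh^{2k+2}\frac12(\theta-\theta_0)+B\sinh^{2k+2}\frac12(\theta-\theta_0)$,
\item $W=Ae^{\pm(k+1)\theta}+Be^{\pm k\theta}$, with the same sign in both terms.
\end{enumerate}
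In each case there is an additional integral of degree at most two on all levels.
\end{theorem}

For curved universes we have:

\begin{theorem}\label{thm:curved}
Let $K\ne0$, $M=0$, and let $V$ be any analytic germ. The following are equivalent.
\begin{enumerate}
\item The system \eqref{cosm} is integrable on the level $E=0$.
\item $\cH$ has a first integral which is polynomial in the momenta and functionally
independent of $\cH$.
\item $V$ belongs to one of the three families \eqref{list}.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} with $k=1$ and $\theta=2s$ shows that 1 implies 3, because the
polynomial case $W=Ae^\theta+Be^{-\theta}$ is contained in the second or third family.
Appendix~B shows that 3 implies 2. Finally, if an integral as in 2 is constant on
$\cH=0$, we subtract the constant and divide by $\cH$. This lowers its degree, and after
finitely many steps we obtain 1.
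\end{proof}

For flat universes, Theorem~\ref{thm:main} with $k=2$ and $k=4$ gives the next result.
We use here that every quadratic potential is integrable.

\begin{theorem}\label{thm:flat}
Let $K=0$, and let $V$ be any analytic germ.
\begin{enumerate}
\item With dust ($M\ne0$, $E=0$) and $\theta=\sqrt{3/8}\,\phi$, the system is integrable
if and only if $V$ is one of
\[
 Ae^{2\theta}+B+Ce^{-2\theta},\quad
 A\cosh^6\tfrac{\theta-\theta_0}2+B\sinh^6\tfrac{\theta-\theta_0}2,\quad
 Ae^{\pm3\theta}+Be^{\pm2\theta}.
\]
\item With radiation ($M=0$, $E\ne0$) and $\theta=\phi/\sqrt6$, it is integrable if and
only if $a^4V$ is an integrable quartic form in $ae^{\pm\theta}$, or $V$ is one of
\[
 A\cosh^{10}\tfrac{\theta-\theta_0}2+B\sinh^{10}\tfrac{\theta-\theta_0}2,\qquad
 Ae^{\pm5\theta}+Be^{\pm4\theta}.
\]
\end{enumerate}
\end{theorem}

By the remark closing Section~\ref{sec:form}, the quartic forms in question are those
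with an additional polynomial integral. They are classified in \cite{MP05,LMV}.

Through \eqref{frame}, Theorem~\ref{thm:curved} also decides every non-minimally
coupled model. Appendix~C deduces the following.

\begin{theorem}\label{thm:xi}
Let $K\neq0$, $M=E=0$, and let $\xi$ be real. An integrable model whose potential $V_J$
is a real polynomial, not a constant multiple of $(1-\xi\psi^2)^2$, exists if and only if
\[
 \xi=\frac{2}{3(4-n^2)},\qquad n=0,1,3,4,5,\dots
\]
\end{theorem}

Conformal coupling is the first member of this series. The second is $\xi=2/9$, where
$V_J=\psi(1-\frac29\psi^2)(1-\frac2{81}\psi^2)$ is an example.

Theorem~\ref{thm:curved} excludes every minimally coupled non-constant polynomial
potential, the cosine potential, and the Starobinsky potential $A(1-e^{-2s})^2$. The
exponential $e^{\lambda\phi}$ is integrable only for $\lambda^2=0$, $\frac23$ and
$\frac83$. By Appendix~A all these statements hold for rational integrals too. In that
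class they settle, as special cases, the series left open in \cite{MPSS} on the
zero-energy level of a curved universe.

Three matters lie outside these results. The first is the flat universe without matter,
where Sokolov and Sorin \cite{SS} found a much richer supply of integrable potentials.
The second is integrability on a single level when two of $K$, $M$, $E$ are non-zero.
The third is the existence of integrals which depend transcendentally on the momenta.

\section*{Appendix A. Rational and algebraic integrals}

Let $W\ne0$, and let $\mathcal M$ be the field of meromorphic functions on $D$. Suppose
that the level \eqref{H} has a non-constant first integral algebraic over
$\mathcal M(r,\dot x)$, which is the field of functions rational in $r$ and the momenta.
We show that the system is integrable in our sense. By \eqref{dict}, this covers
integrals algebraic in the scale factor and the momenta.

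The coefficients of the minimal polynomial are integrals, and one of them is not
constant. Taking symmetric functions of its images under $T$ and time reversal, we get a
non-constant integral in $\mathcal M(r^k,\dot x^2)$. Divide both arguments by $2H$. The
result is an integral on all levels, and is a quotient of weighted homogeneous elements
of $\mathcal M[r,\dot x,\dot y]$. It has an irreducible factor $S$ other than $r$ and
$H$, since an integral depending on the position alone is constant. This factor is
weighted homogeneous and satisfies $\dot S=\kappa S$, with $\kappa$ of degree at most one
in the velocities.

Over a smaller disc, the part of $S$ of highest degree in the velocities splits into
linear factors. Each factor defines a field of directions which is invariant under
dilations and has straight integral curves. Such a field is radial or parallel. After
dividing $S$ by a function of the position, its highest part is therefore an integral of
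free motion. Then $\kappa$ depends on the position only, and the time reverse
$\overline S$ has cofactor $-\kappa$. The product $S\overline S$ is a polynomial
integral; this last device is taken from \cite{MP04}. It is weighted homogeneous and is
not a constant multiple of a power of $H$, so it is not constant on the level.

A rational integral of \eqref{cosm} which is independent of $\cH$ gives a non-constant one
on $\cH=0$. Indeed, multiply it by a power of $\cH$ so that its restriction is finite and
non-zero. If the restriction is constant, subtract it and repeat. The process stops,
because otherwise the integral would be a Laurent series in $\cH$.

\section*{Appendix B. Integrals of the listed potentials}

In case 1 of Theorem~\ref{thm:main} the integral is $L$. In case 2 put
$X=\sqrt r\cosh\frac12(\theta-\theta_0)$ and $Y=\sqrt r\sinh\frac12(\theta-\theta_0)$.
Then
\[
 (X^2-Y^2)H=\tfrac18(p_X^2-p_Y^2)+AX^{2N}+BY^{2N},
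\]
so $\frac18p_X^2+AX^{2N}-X^2H$ is conserved. In case 3, with the upper sign,
$\cV=Ax^{k+1/2}y^{-1/2}+Bx^k$, and the integral is
\[
 L\dot x+Ax^{k+3/2}y^{-1/2}+\frac kNBx^N .
\]

Consider now \eqref{cosm} with $M=0$ and the potentials \eqref{list}. For the first one,
$p_\phi$ is conserved. For the second, the coordinates $X=a\cosh(s-s_0)$,
$Y=a\sinh(s-s_0)$ separate the Hamiltonian:
\[
 \cH=\tfrac1{12}(p_Y^2-p_X^2)-3K(X^2-Y^2)+AX^4+BY^4 .
\]
For the third, $X=ae^{\pm s}$ and $Y=ae^{\mp s}$ give
\[
 \cH=-\tfrac13p_Xp_Y-3KXY+AX^4+BX^3Y,
\]
with the integral $p_Y^2+9KX^2-\frac32BX^4$.

\section*{Appendix C. Polynomial potentials with non-minimal coupling}

We prove Theorem~\ref{thm:xi}. For $\xi=0$, no non-constant polynomial belongs to
\eqref{list}. For $\xi=\frac16$, the potential $V_J=\psi^4$ gives a multiple of
$\sinh^4s$. For other $\xi$ put
\[
 \cos^2t_0=6\xi,\qquad \psi=\frac{\sqrt6\,\sin t}{\sin t_0\cos t_0},\qquad
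 in=2\tan t_0 ,
\]
so that $n^2=4-2/(3\xi)$. Integrating \eqref{frame}, with $\theta=2\phi/\sqrt6$ vanishing
at $\psi=0$, we find
\[
 1-\xi\psi^2=\frac{\sin(t_0+t)\sin(t_0-t)}{\sin^2t_0},\qquad
 e^\theta=e^{int}\,\frac{\sin(t_0+t)}{\sin(t_0-t)} .
\]
The maps $t\to\pm\pi-t$ preserve $\psi$, and send $e^\theta$ to
$e^{\pm i\pi n}e^{-\theta}$.

If the model is integrable, then $V=\sum_{|j|\le2}V_je^{j\theta}$ is a non-constant member
of \eqref{list} with real coefficients. Invariance under the two maps gives
$V_{-j}=e^{\pm i\pi jn}V_j$ for both signs, which excludes the third family. If
$V_1\ne0$, then $e^{2\pi in}=1$. If $V_1=0$, the second family has
$V_2V_{-2}=(V_0/6)^2>0$. Then $e^{2\pi in}$ is positive and equal to its inverse, so it is
again $1$. Hence $n$ is an integer.

Conversely, let $n$ be an integer and take $V=e^\theta+(-1)^ne^{-\theta}$, which belongs
to \eqref{list}. Then $V_J=(1-\xi\psi^2)^2V$ is a trigonometric polynomial in $t$,
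invariant under $t\to\pi-t$. It is therefore a polynomial in $\psi$, and it is real.

\end{document}
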